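\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\II{\mathcal{I}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\eps{\varepsilon}
\def\BB{\dot{B}^{\alpha,k}_\tau}
\def\BMO{\operatorname{BMO}}
\def\VMO{\operatorname{VMO}}
\def\loc{{\operatorname{loc}}}
\def\avg{\operatorname{Avg}}

\begin{document}

\title[Spline approximation in $\BMO(\RR)$: a short proof]
{A short proof of the Jackson and Bernstein estimates for spline approximation in $\BMO(\RR)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Jackson and Bernstein estimates of Ivanov and Petrushev
for $n$-term approximation in $\BMO$ from a hierarchy of B-splines, in the full range of parameters.
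Both estimates come from one decomposition, built from best local $L^1$ approximations.
It turns every $n$-term spline into a sum of $O(n)$ B-splines whose coefficients are controlled by its $\BMO$ norm.
\end{abstract}

\maketitle

\section{Introduction}

The space $\BMO$ often serves as the endpoint $p=\infty$ of the scale $L^p$,
and Ivanov and Petrushev \cite{IP} showed that it plays this role in nonlinear spline approximation.
Consider the B-splines of order $k\ge2$ on all levels of a regular nested sequence of partitions of $\RR$.
Let $\Sigma_n$ be the set of linear combinations of at most $n$ of them, and put
\[
\sigma_n(f)_{\BMO}:=\inf_{g\in\Sigma_n}\|f-g\|_{\BMO}.
\]
The rate of this approximation is governed by the homogeneous Besov spaces $\BB$, where $\alpha>0$ and $\tau=1/\alpha$.
The main result of \cite{IP} says that every $f\in\BB$ lies in $\VMO$ after subtraction of a polynomial, and that
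\[
\sigma_n(f)_{\BMO}\le cn^{-\alpha}\|f\|_{\BB},
\qquad
\|g\|_{\BB}\le cn^{\alpha}\|g\|_{\BMO}\quad(g\in\Sigma_n).
\]
Our purpose is to give a simpler proof of these statements (Theorems~\ref{thm:J} and~\ref{thm:B}).

We expand a function in B-splines by gluing together, on each level, its polynomials of \emph{best} $L^1$ approximation.
Such a polynomial does not notice when a polynomial is altered on a small set.
An $n$-term spline differs from a polynomial on a sizeable part of only $O(n)$ intervals of the hierarchy,
so its expansion has only $O(n)$ terms.
This reduces the Bernstein estimate to the case of one B-spline.
The Jackson estimate follows from the same expansion by thresholding local averages of the coefficients.

The estimates in $L^p$, $p<\infty$, are due to Petrushev \cite{P}; for the uniform norm see \cite{DahP}.
Several of our tools are also known.
Gluing local polynomial approximants by a quasi-interpolant is the method of DeVore and Popov \cite{DP},
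and it is used in \cite{IP} with linear local projectors.
Exact recovery by $L^1$ approximation (Lemma~\ref{lem:exact}) can be found in \cite{BKP,NT}.
The averaging operator of \S\ref{sec:embed}, and its use for approximation in dyadic $\BMO$,
go back to Rochberg and Taibleson \cite{RT};
the resulting inequality for sequences is the one used in \cite{IP}, see also \cite[\S7]{IP2}.
The proofs of Proposition~\ref{prop:embed} and Lemma~\ref{lem:modulus} are standard arguments that appear in \cite{IP} as well.
What we add is the sparsity of the $L^1$ expansion (Proposition~\ref{prop:sparse})
and a direct proof that the expansion represents the function (Theorem~\ref{thm:rep}).

No result of \cite{IP} is used.
We rely on the completeness of $\BMO$, the John--Nirenberg inequality, and textbook properties of B-splines.
Whitney's theorem is needed only to pass between definitions of the Besov norm.

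\smallskip\noindent
{\bf Outline.}
Section~\ref{sec:prelim} contains the setting and the auxiliary facts,
and Section~\ref{sec:besov} the decomposition of the Besov spaces.
The two estimates are stated in Section~\ref{sec:main}.
Section~\ref{sec:comp} compares our argument with the original one.
The estimates are proved in Sections~\ref{sec:J} and~\ref{sec:B}.
The appendix deals with the norm defined by moduli of smoothness.

\smallskip\noindent
{\bf Notation.}
We fix $k\ge2$ and $\alpha>0$, and set $\tau:=1/\alpha$, $\theta:=\min\{\tau,1\}$.
Functions are complex-valued, $\Pi_k$ is the space of polynomials of degree less than $k$,
and $\avg_Jf:=|J|^{-1}\int_Jf$. The letter $J$ always denotes a compact interval.
Constants $c$ depend only on $\alpha$, $k$, the parameters $\lambda,M_0$ of the partition,
and the exponent $q$ where one occurs.
We write $a\sim b$ if $a\le cb$ and $b\le ca$.

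\section{Preliminaries}\label{sec:prelim}

\subsection{The spaces $\BMO$ and $\VMO$}

Modulo constants, the locally integrable functions with
\[
\|f\|_{\BMO}:=\sup_J\avg_J|f-\avg_Jf|<\infty
\]
form the Banach space $\BMO$.
The closure in $\BMO$ of the compactly supported continuous functions is $\VMO$.
The John--Nirenberg inequality \cite{JN} gives
\begin{equation}\label{JN}
\big(\avg_J|f-\avg_Jf|^q\big)^{1/q}\le c\|f\|_{\BMO},\qquad 1\le q<\infty.
\end{equation}

\subsection{Nested partitions}

Let $\II=\bigcup_{m\in\ZZ}\II_m$ be a \emph{regular multilevel partition} of $\RR$. This means:

(a) each $\II_m$ consists of compact intervals with disjoint interiors that cover $\RR$;

(b) each $I\in\II_m$ is the union of at least $2$ and at most $M_0$ members of $\II_{m+1}$, its children;

(c) $|I'|\le\lambda|I''|$ whenever $I',I''$ belong to the same level $\II_m$.

\noindent
We write $\ell(I)$ for the level of $I$ and $I^+$ for its parent.
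Put $h_m:=\sup_{I\in\II_m}|I|$ and $\rho:=\lambda/(\lambda+1)<1$.
Every $I$ has a sibling of length at least $|I|/\lambda$, so
\begin{equation}\label{geom}
|I|\le\rho|I^+|,\qquad h_m/M_0\le h_{m+1}\le\rho h_m,\qquad h_{\ell(I)}/\lambda\le|I|\le h_{\ell(I)}.
\end{equation}
Let $\dots<x_{m,j}<x_{m,j+1}<\dots$ be the knots of $\II_m$. For $I=[x_{m,j},x_{m,j+1}]$ set
\[
Q_I:=[x_{m,j},x_{m,j+k}],\qquad \Omega_I:=[x_{m,j+1-k},x_{m,j+k}].
\]

\subsection{Local polynomial approximation}

Let $E_k(f,J)_q:=\min_{P\in\Pi_k}\|f-P\|_{L^q(J)}$.
All norms on $\Pi_k$ are equivalent, so by scaling there is a constant $\kappa=\kappa(k)$ such that
\begin{equation}\label{poly}
\|R^{(\nu)}\|_{L^\infty(J)}\le\kappa|J|^{-\nu}\avg_J|R|,\qquad R\in\Pi_k,\quad 0\le\nu<k.
\end{equation}

\begin{lem}\label{lem:exact}
Let $f\in L^1(J)$ agree with $P\in\Pi_k$ outside a set $G\subset J$ with $|G|<|J|/(2\kappa)$.
Then $P$ is the only best $L^1(J)$ approximation to $f$ from $\Pi_k$.
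\end{lem}

\begin{proof}
If $0\ne R\in\Pi_k$, then $\int_G|R|<\frac12\int_J|R|$ by \eqref{poly}. Hence
\[
\int_J|f-P-R|\ge\int_G|f-P|-\int_G|R|+\int_{J\setminus G}|R|>\int_J|f-P|.\qedhere
\]
\end{proof}

\subsection{Splines}

Let $\cS_m$ be the space of functions in $C^{k-2}(\RR)$ that agree with a member of $\Pi_k$ on each $I\in\II_m$.
Thus $\Pi_k\subset\cS_{m-1}\subset\cS_m$.
For $I=[x_{m,j},x_{m,j+1}]$ let $\varphi_I$ be the B-spline with knots $x_{m,j},\dots,x_{m,j+k}$.
We use the following facts from \cite[Chapter~5]{DL}.
The function $\varphi_I$ is continuous, its support is $Q_I$, and
\begin{equation}\label{bspline}
\varphi_I\ge0,\qquad\sum_{I\in\II_m}\varphi_I=1,\qquad\|\varphi_I'\|_\infty\le c/|I|.
\end{equation}
Every $s\in\cS_m$ has a unique expansion $s=\sum_{I\in\II_m}\beta_I(s)\varphi_I$.
By the de Boor--Fix formula, with $\xi$ the midpoint of $I$,
\[
\beta_I(s)=\sum_{\nu=0}^{k-1}(-1)^\nu\varpi^{(k-1-\nu)}(\xi)s^{(\nu)}(\xi),
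\qquad
\varpi(x):=\frac1{(k-1)!}\prod_{i=1}^{k-1}(x-x_{m,j+i}).
\]
Since $|\varpi^{(k-1-\nu)}(\xi)|\le c|I|^\nu$, inequality \eqref{poly} gives
\begin{equation}\label{stab}
|\beta_I(s)|\le c\avg_I|s|,\qquad s\in\cS_m,\quad I\in\II_m.
\end{equation}
In particular, $\beta_I(s)$ depends only on the restriction of $s$ to $I$.

\subsection{Embedding of sequence spaces into $\BMO$}\label{sec:embed}

For a sequence $a=\{a_I\}_{I\in\II}$ define
\[
(Aa)_I:=\sum_{I'\in\II,\ I'\subset I}|a_{I'}|\frac{|I'|}{|I|},\qquad I\in\II.
\]

\begin{lem}\label{lem:avg}
We have $\|Aa\|_{\ell^\tau}\le c\|a\|_{\ell^\tau}$.
\end{lem}

\begin{proof}
Write $Aa=\sum_{j\ge0}A_ja$, where $(A_ja)_I$ collects the terms with $\ell(I')=\ell(I)+j$.
For fixed $I$ and $j$, the weights $|I'|/|I|$ add up to $1$ and do not exceed $\rho^j$.
Jensen's inequality (if $\tau\ge1$) or the subadditivity of $t^\tau$ (if $\tau<1$) gives
\[
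(A_ja)_I^\tau\le\rho^{j\theta}\sum_{I'\subset I,\ \ell(I')=\ell(I)+j}|a_{I'}|^\tau.
\]
Summing over $I$, we get $\|A_ja\|_{\ell^\tau}^\tau\le\rho^{j\theta}\|a\|_{\ell^\tau}^\tau$.
It remains to use $\|Aa\|_{\ell^\tau}^\theta\le\sum_j\|A_ja\|_{\ell^\tau}^\theta$.
\end{proof}

\begin{prop}\label{prop:embed}
If $a\in\ell^\tau$, then $\sum_{I\in\II}a_I\varphi_I$ converges unconditionally in $\BMO$ to an element of $\VMO$, and
\begin{equation}\label{embed}
\Big\|\sum_{I\in\II}a_I\varphi_I\Big\|_{\BMO}\le c\|Aa\|_{\ell^\infty}\le c\|a\|_{\ell^\tau}.
\end{equation}
\end{prop}

\begin{proof}
The second inequality follows from Lemma~\ref{lem:avg}.
It suffices to prove the first for finitely supported $a$;
the rest then follows from the completeness of $\BMO$, because deleting terms of $a$ does not increase $Aa$.
Assume $\|Aa\|_{\ell^\infty}\le1$, so that also $|a_I|\le1$.

Given $J$, choose $m$ with $h_m\le|J|<h_{m-1}$.
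Split the sum as $u+v$, where $u$ contains the terms of level less than $m$.
At most $k$ B-splines of each level are nonzero at any point,
so $\|u'\|_\infty\le c\sum_{j<m}h_j^{-1}\le c/|J|$. Thus the oscillation of $u$ on $J$ is at most $c$.

If $\ell(I)\ge m$ and $Q_I$ meets $J$, then $I$ lies in some $I_0\in\II_m$ that is contained in $J^*$,
the interval concentric with $J$ of length $(2k+3)|J|$.
Since $\int\varphi_I\le c|I|$,
\[
\int_J|v|\le c\sum_{I_0\in\II_m,\ I_0\subset J^*}|I_0|(Aa)_{I_0}\le c|J|.
\]
Hence the mean oscillation of $u+v$ on $J$ is at most $c$.
\end{proof}

\section{Homogeneous Besov spaces}\label{sec:besov}

\subsection{Definitions}

For $1\le q<\infty$ and $f\in L^q_\loc(\RR)$ put
\[
e_I(f)_q:=|I|^{-1/q}E_k(f,\Omega_I)_q,\qquad I\in\II.
\]
Each $e_I(\cdot)_q$ is a seminorm. By H\"older's inequality and \eqref{JN},
\begin{equation}\label{e}
e_I(f)_1\le(2k-1)\lambda\,e_I(f)_q,\qquad e_I(f)_q\le c\|f\|_{\BMO}.
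\end{equation}

\begin{defn}\label{def:B}
The space $\BB(q)$, $1\le q<\infty$, consists of the $f\in L^q_\loc(\RR)$ with
\[
\|f\|_{\BB(q)}:=\Big(\sum_{I\in\II}e_I(f)_q^\tau\Big)^{1/\tau}<\infty.
\]
\end{defn}

This is the space $\BB(E,q)$ of \cite[Definition~3.2]{IP}.
For $\tau\ge1$ the Besov space is also defined in \cite{IP} through the modulus of smoothness
$\omega_k(f,t)_\tau:=\sup_{|y|\le t}\|\Delta_y^kf\|_{L^\tau(\RR)}$.
That definition is the case $q=\tau$ of the one above, by the next lemma, which is proved in the appendix.

\begin{lem}\label{lem:modulus}
If $\tau\ge1$ and $f\in L^\tau_\loc(\RR)$, then
$\int_0^\infty[t^{-\alpha}\omega_k(f,t)_\tau]^\tau\frac{dt}t\sim\|f\|_{\BB(\tau)}^\tau$.
\end{lem}

We prove both estimates for every $q$.
This covers all these definitions, and we do not need to know that the space is independent of $q$.

\subsection{Decomposition and embedding in $\VMO$}

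Let $f\in L^1_\loc(\RR)$. For each $I\in\II$ choose a polynomial $P_I\in\Pi_k$ of best $L^1(I)$ approximation to $f$.
Define splines $s_m\in\cS_m$ and coefficients $b_I=b_I(f)$ by
\begin{equation}\label{def-b}
s_m:=\sum_{I\in\II_m}\beta_I(P_I)\varphi_I,\qquad s_m-s_{m-1}=\sum_{I\in\II_m}b_I\varphi_I.
\end{equation}

\begin{lem}\label{lem:local}
Write $e_I:=e_I(f)_1$. For $I\in\II_m$ we have
\[
E_k(s_m,Q_I)_\infty\le ce_I,\qquad\avg_I|f-s_m|\le ce_I,\qquad|b_I|\le c(e_I+e_{I^+}).
\]
\end{lem}

\begin{proof}
Let $R\in\Pi_k$ be a best $L^1(\Omega_I)$ approximation to $f$. Since $R\in\cS_m$,
\[
s_m-R=\sum_{I'\in\II_m}\beta_{I'}(P_{I'}-R)\varphi_{I'}.
\]
On $Q_I$ only the terms with $I'\subset\Omega_I$ contribute.
For these, \eqref{stab} and the minimality of $P_{I'}$ give
\[
|\beta_{I'}(P_{I'}-R)|\le c\avg_{I'}|P_{I'}-R|\le2c\avg_{I'}|f-R|\le ce_I.
\]
So $|s_m-R|\le ce_I$ on $Q_I$. This proves the first two estimates, as $\avg_I|f-R|\le e_I$.
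The third follows from the second, because by \eqref{stab}
\[
|b_I|\le c\avg_I|s_m-s_{m-1}|\le c\avg_I|f-s_m|+c\avg_{I^+}|f-s_{m-1}|.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:rep}
If $f\in\BB(1)$, then $\|b\|_{\ell^\tau}\le c\|f\|_{\BB(1)}$, and there is $P\in\Pi_k$ such that $f-P\in\VMO$ and
\[
f-P=\sum_{I\in\II}b_I\varphi_I\quad\text{unconditionally in }\BMO.
\]
\end{thm}

\begin{proof}
The bound for $b$ follows from Lemma~\ref{lem:local}, since an interval has at most $M_0$ children.
By Proposition~\ref{prop:embed} the series converges in $\BMO$ to some $F\in\VMO$.
On each level it converges uniformly, because $b_I\to0$.
Hence $s_m-s_{-m}\to F$ in $\BMO$ as $m\to\infty$.

Fix $J$, and note that $\delta_m:=\sup_{I\in\II_m}e_I(f)_1$ tends to $0$ as $m\to\pm\infty$.
For large $m$ we have $J\subset Q_I$, where $I\in\II_{-m}$ contains the left endpoint of $J$; here we use $k\ge2$.
Write
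\[
f-F=(f-s_m)+(s_m-s_{-m}-F)+s_{-m}.
\]
Applying Lemma~\ref{lem:local} to the first and last terms, we obtain
\[
E_k(f-F,J)_1\le c\delta_m(|J|+2h_m)+|J|\,\|s_m-s_{-m}-F\|_{\BMO}+c\delta_{-m}|J|.
\]
The right-hand side tends to $0$ as $m\to\infty$.
So $f-F$ agrees a.e.\ with a member of $\Pi_k$ on every $J$, and therefore on $\RR$.
\end{proof}

The polynomial $P$ is unique up to a constant, since the only polynomials in $\BMO$ are the constants.

\section{Nonlinear spline approximation in $\BMO$}\label{sec:main}

In our notation, $\Sigma_n$ is the set of sums $\sum_{I\in\Lambda}a_I\varphi_I$ with $\Lambda\subset\II$ and $\#\Lambda\le n$.
The following are Theorems~4.1 and~4.2 of \cite{IP}.
In both, $\alpha>0$, $\tau=1/\alpha$, $k\ge2$ and $1\le q<\infty$ are arbitrary.

\begin{thm}[Jackson estimate]\label{thm:J}
If $f\in\BB(q)$, then $f-P\in\VMO$ for some $P\in\Pi_k$, and
\[
\sigma_n(f-P)_{\BMO}\le cn^{-\alpha}\|f\|_{\BB(q)},\qquad n\ge1.
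\]
\end{thm}

\begin{thm}[Bernstein estimate]\label{thm:B}
If $g\in\Sigma_n$, $n\ge1$, then
\[
\|g\|_{\BB(q)}\le cn^\alpha\|g\|_{\BMO}.
\]
\end{thm}

By the general theory in \cite[Chapter~7]{DL}, these two estimates identify the approximation spaces of order less than $\alpha$
as real interpolation spaces between $\VMO$ and $\BB$, as in \cite[Theorem~4.4]{IP}.

\begin{rem}
The proof of Theorem~\ref{thm:J} gives the stronger inequality
\[
\sum_{n\ge0}\sigma_n(f-P)_{\BMO}^\tau\le c\|f\|_{\BB(q)}^\tau.
\]
Both theorems also hold for the quasi-norm $\inf\|a\|_{\ell^\tau}$ of \cite[Definition~3.8]{IP},
where the infimum is over all expansions $f-P=\sum a_I\varphi_I$.
Indeed, Section~\ref{sec:J} applies to any such expansion,
and Proposition~\ref{prop:sparse} gives $\|b(g)\|_{\ell^\tau}\le cn^\alpha\|g\|_{\BMO}$.
\end{rem}

\section{Comparison with the original proof}\label{sec:comp}

(1) The Bernstein estimate is proved in \cite[\S7]{IP} by a local estimate with five cases,
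according to the position of $\Omega_I$ among the knots of $g$.
Here a single count replaces this analysis.
The use of best $L^1$ approximation is essential for the count:
with $L^2$ projections, one B-spline would already produce nonzero local polynomials on every coarser level.

(2) In \cite[Proposition~3.5 and \S8.3]{IP} the polynomial $P$ is constructed first, by a chaining argument,
and two limits in $\BMO$ are then established for the quasi-interpolants of $f-P$.
We sum the series first. The difference $f-F$ can then be identified on one interval at a time.

(3) The Jackson estimate in \cite{IP} rests on a quoted Jackson theorem for sequences,
a quoted embedding into $L^p$, and two separate embeddings into $\BMO$.
Lemma~\ref{lem:avg}, Proposition~\ref{prop:embed} and Section~\ref{sec:J} take the place of all of these.
The equivalence of Besov norms \cite[Theorem~3.9]{IP} is not needed.

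\section{Proof of Theorem~\ref{thm:J}}\label{sec:J}

By \eqref{e} we may assume $q=1$. Take $P$ and $b$ from Theorem~\ref{thm:rep}.
Let $\eps_0\ge\eps_1\ge\cdots$ be the nonincreasing rearrangement of the sequence $Ab$.
By Lemma~\ref{lem:avg},
\begin{equation}\label{eps}
(n+1)\eps_n^\tau\le\sum_{j\ge0}\eps_j^\tau=\|Ab\|_{\ell^\tau}^\tau\le c\|f\|_{\BB(1)}^\tau.
\end{equation}
The set $\Lambda:=\{I\in\II:(Ab)_I>\eps_n\}$ has at most $n$ elements.
Let $b'$ be the sequence $b$ with the entries in $\Lambda$ replaced by $0$.

Fix $I\in\II$, and let $I_1,I_2,\dots$ be the maximal members of $\II\setminus\Lambda$ contained in $I$.
Their interiors are disjoint, and every $I'\subset I$ with $b'_{I'}\ne0$ lies in one of them. Therefore
\[
|I|(Ab')_I\le\sum_j|I_j|(Ab)_{I_j}\le\eps_n|I|.
\]
Proposition~\ref{prop:embed} now gives
\[
\sigma_n(f-P)_{\BMO}\le\Big\|\sum_{I\in\II}b_I'\varphi_I\Big\|_{\BMO}\le c\eps_n,
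\]
and \eqref{eps} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

We first show that the decomposition \eqref{def-b} of an $n$-term spline is sparse.

\begin{prop}\label{prop:sparse}
Let $g\in\Sigma_n$ and $b_I=b_I(g)$. Then at most $cn$ of the $b_I$ are nonzero,
\[
g=\sum_{I\in\II}b_I\varphi_I,\qquad\text{and}\qquad|b_I|\le c\|g\|_{\BMO}.
\]
\end{prop}

\begin{proof}
The bound for $|b_I|$ follows from Lemma~\ref{lem:local} and \eqref{e}.
Let $g=\sum_{I\in\Lambda}a_I\varphi_I$ with $\#\Lambda\le n$, and put
\[
g_m:=\sum_{I\in\Lambda,\ \ell(I)\le m}a_I\varphi_I\in\cS_m,\qquad
G_m:=\bigcup_{I\in\Lambda,\ \ell(I)>m}Q_I.
\]
Then $g=g_m$ outside $G_m$.
Let $\cC_m$ be the set of $I\in\II_m$ with $|I\cap G_m|\ge|I|/(2\kappa)$.
Clearly $\#\cC_m\le c|G_m|/h_m$, so by \eqref{geom}
\begin{equation}\label{count}
\sum_{m\in\ZZ}\#\cC_m\le c\sum_{I\in\Lambda}\ \sum_{m<\ell(I)}\frac{h_{\ell(I)}}{h_m}\le cn.
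\end{equation}

If $I\in\II_m\setminus\cC_m$, then $P_I=g_m$ on $I$ by Lemma~\ref{lem:exact}, and hence $\beta_I(P_I)=\beta_I(g_m)$.
Thus $r_m:=s_m-g_m$ is a linear combination of the $\varphi_I$ with $I\in\cC_m$.
Now
\[
s_m-s_{m-1}=(g_m-g_{m-1})+r_m-r_{m-1}.
\]
For $I\in\II_{m-1}$ and $I'\in\II_m$ we have $\beta_{I'}(\varphi_I)=0$ unless $I'\subset Q_I$.
So $\varphi_I$ is a combination of at most $kM_0$ B-splines of level $m$.
Consequently, the number of nonzero $b_I$ on all levels is at most
\[
n+(1+kM_0)\sum_{m\in\ZZ}\#\cC_m\le cn.
\]
Finally, \eqref{count} shows that $r_m=0$ for all but finitely many $m$.
Hence $s_m=g$ and $s_{-m}=0$ for large $m$, and $g=\sum_Ib_I\varphi_I$ by telescoping.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Consider first one B-spline $\varphi$, of level $j$.
We have $e_I(\varphi)_q=0$ unless one of its $k+1$ knots lies in the interior of $\Omega_I$.
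This happens for at most $(k+1)(2k-1)$ intervals $I$ of each level $m$.
For these, approximate $\varphi$ on $\Omega_I$ by a constant if $m\ge j$, and by $0$ if $m<j$.
By \eqref{bspline} and \eqref{geom},
\[
e_I(\varphi)_q\le c\min\big\{h_m/h_j,\ (h_j/h_m)^{1/q}\big\}\le c\rho^{|m-j|/q}.
\]
Hence $\sum_{I\in\II}e_I(\varphi)_q^\theta\le c$.

Now let $g\in\Sigma_n$. Since $\theta\le1$, the functional $e_I(\cdot)_q^\theta$ is subadditive,
and Proposition~\ref{prop:sparse} gives
\[
\sum_{I\in\II}e_I(g)_q^\theta\le\sum_{I'\in\II}|b_{I'}|^\theta\sum_{I\in\II}e_I(\varphi_{I'})_q^\theta\le cn\|g\|_{\BMO}^\theta.
\]
By \eqref{e} we have $e_I(g)_q^\tau\le c\|g\|_{\BMO}^{\tau-\theta}\,e_I(g)_q^\theta$.
Therefore $\|g\|_{\BB(q)}^\tau\le cn\|g\|_{\BMO}^\tau$, which is the assertion.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:modulus}]
Write $\omega(t):=\omega_k(f,t)_\tau$ and $D_m:=\sum_{I\in\II_m}E_k(f,\Omega_I)_\tau^\tau$.
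Since $\alpha\tau=1$ and $\omega$ is nondecreasing, \eqref{geom} gives
\[
\int_0^\infty[t^{-\alpha}\omega(t)]^\tau\frac{dt}t\sim\sum_{m\in\ZZ}h_m^{-1}\omega(h_m)^\tau,
\qquad
\|f\|_{\BB(\tau)}^\tau\sim\sum_{m\in\ZZ}h_m^{-1}D_m.
\]
As $\omega(2t)\le2^k\omega(t)$, it suffices to show that
\[
2^{-k\tau}\omega\big(h_m/(k\lambda)\big)^\tau\le D_m\le c\,\omega(2h_m)^\tau.
\]
If $x\in I\in\II_m$ and $|y|\le h_m/(k\lambda)$, then $x,x+y,\dots,x+ky\in\Omega_I$.
Since $\Delta_y^k$ annihilates $\Pi_k$, we get $\|\Delta_y^kf\|_{L^\tau(I)}\le2^kE_k(f,\Omega_I)_\tau$.
Summing over $I$ proves the left inequality.
For the right one we use Whitney's theorem in its averaged form \cite[\S7.1]{PP}: for $f\in L^\tau_\loc(\RR)$,
\[
E_k(f,J)_\tau^\tau\le\frac c{|J|}\int_0^{|J|/k}\int_J|\Delta_y^kf(x)|^\tau\,dx\,dy.
\]
Apply this to $J=\Omega_I$ and sum over $I\in\II_m$.
The claim follows because $h_m/\lambda\le|\Omega_I|\le2kh_m$ and almost every point lies in $2k-1$ of the $\Omega_I$.
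\end{proof}

\begin{thebibliography}{99}

\bibitem{BKP}
Y. Benyamini, A. Kro\'o, A. Pinkus,
$L^1$-approximation and finding solutions with small support,
Constr. Approx. 36 (2012), 399--431.

\bibitem{DahP}
W. Dahmen, P. Petrushev,
``Push-the-Error'' algorithm for nonlinear $n$-term approximation,
Constr. Approx. 23 (2006), 261--304.

\bibitem{DL}
R. DeVore, G. Lorentz,
Constructive Approximation, Springer, Berlin, 1993.

\bibitem{DP}
R. DeVore, V. Popov,
Interpolation of Besov spaces,
Trans. Amer. Math. Soc. 305 (1988), 397--414.

\bibitem{IP}
K. G. Ivanov, P. Petrushev,
Nonlinear spline approximation in $\BMO(\RR)$, arXiv:2001.10847.

\bibitem{IP2}
K. G. Ivanov, P. Petrushev,
Nonlinear approximation of harmonic functions from shifts of the Newtonian kernel in BMO, arXiv:2502.14680.

\bibitem{JN}
F. John, L. Nirenberg,
On functions of bounded mean oscillation,
Comm. Pure Appl. Math. 14 (1961), 415--426.

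\bibitem{NT}
Y. Nakatsukasa, A. Townsend,
Error localization of best $L_1$ polynomial approximants, arXiv:1902.02664.

\bibitem{P}
P. Petrushev,
Direct and converse theorems for spline and rational approximation and Besov spaces,
in: Function Spaces and Applications, Lecture Notes in Math. 1302, Springer, 1988.

\bibitem{PP}
P. Petrushev, V. Popov,
Rational Approximation of Real Functions, Cambridge University Press, 1987.

\bibitem{RT}
R. Rochberg, M. Taibleson,
An averaging operator on a tree,
in: Harmonic Analysis and Partial Differential Equations, Lecture Notes in Math. 1384, Springer, 1989.

\end{thebibliography}

\end{document}
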